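# The AdS N-body problem at large spin beyond the leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the leading-twist primaries of $N$ identical particles in AdS with pair interactions, at large spin $J$. We prove that their smoothed density of states has an expansion to all orders in $\mathcal J=J+(N\Delta-1)/2$. Apart from terms localized on symmetric configurations, it proceeds in powers of $\mathcal J^{-2}$, and we compute the first correction. For $N=3$ we obtain the Bohr–Sommerfeld rule to all orders. For $N\geq4$ we obtain the second term of the Weyl law for the exact counting function, under a non-resonance condition that holds for twist-two exchange and for all but countably many other twists. We also find the normal frequencies in closed form for every $N$, and the $1/\mathcal J^2$ correction to the lowest levels.

## 1 Introduction

Operators of large spin and low twist can be pictured as widely separated particles orbiting in AdS. For two particles, the anomalous dimension has a complete expansion in the inverse square of the conformal spin [5]. For $N$ particles there are of order $J^{N-2}$ primaries at spin $J$, and much less is known. The leading energy of the lowest state was found in [2], and a hierarchical regime of triple-twist operators was bootstrapped in [3]. Finite-spin triple-trace spectra were recently computed in [4].

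The closest work is that of Kravchuk and Mann [1], who showed that the problem becomes semiclassical with phase space $\mathcal M_+=\mathrm{Gr}_+(2,N)$. They obtained two terms of the Bohr–Sommerfeld rule for $N=3$, the leading Weyl law for all $N$, and the harmonic approximation to the lowest levels, with explicit frequencies for $N=3,4$. They left open the corrections to the Weyl law and to the harmonic approximation. In this paper we derive both, and we extend the three-body rule to all orders.

We consider the Hamiltonian of [1, §4],
$$\gamma=\sum_{i<j}\gamma_2(\ell_{ij}),\qquad \gamma_2(\ell)\sim b\,\lambda^{-\tau}\left(1+\kappa\lambda^{-2}+\kappa'\lambda^{-4}+\cdots\right),\qquad \lambda=\ell+\Delta-\tfrac12 .\tag{1.1}$$
Here $\ell_{ij}$ is the spin of a pair, $\Delta>0$ is the dimension of each particle, and $\tau>0$ is the exchanged twist, called $\Delta_\sigma$ in [1]. We assume $\gamma_2(\ell)/b>0$ for all $\ell$. We set
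$$\mathcal J=J+\frac{N\Delta-1}{2},\qquad d=N-2,\qquad s=\frac\tau2,\qquad \mu=\frac{(\Delta-1)^2}{4},$$
and write $E_0\le E_1\le\cdots$ for the eigenvalues of $\mathcal J^\tau\gamma/b$ on the bosonic primaries of spin $J$.

The classical Hamiltonian $h$ on $\mathcal M_+$ is given in (2.2), and its minimum is $\varepsilon_0$. Let $V(E)$ be the symplectic volume of $\{h<E\}$. For $r\mid N$, let $V^{(r)}(E)$ be the volume of the same set inside the fixed locus of $\mathbb Z_r\subset\mathbb Z_N$.

**Smoothed density.** For every $f\in C_c^\infty(\mathbb R)$ we have $\sum_jf(E_j)\sim\int f\,d\bar{\mathcal N}$ to all orders, where
$$\bar{\mathcal N}=\frac1N\Big(\frac{\mathcal J}{2\pi}\Big)^{d}\Big(V+\frac{V_2}{\mathcal J^2}+\frac{V_4}{\mathcal J^4}+\cdots\Big)+\frac1N\sum_{r\mid N,\ r>1}\frac{g_r(J)}{r^{N/r}}\Big(\frac{\mathcal J}{2\pi}\Big)^{\frac Nr-1}\big(V^{(r)}+O(\mathcal J^{-1})\big).\tag{1.2}$$
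Here $g_r(J)=\sum_\zeta\zeta^J(1-\zeta^{-1})$, summed over the primitive $r$-th roots of unity. The coefficients are distributions in $E$ and are smooth for $E>\varepsilon_0$. The function $V_2$ is given in (3.2).

**Three particles.** Uniformly for $E_j$ in compact subsets of $(\varepsilon_0,\infty)$, and to all orders,
$$\mathcal J\,V(E_j)+\frac{V_2(E_j)}{\mathcal J}+\frac{V_4(E_j)}{\mathcal J^3}+\cdots=2\pi\big(k+\tfrac12\big),\qquad k=3j+k_0,\tag{1.3}$$
where $k_0\in\{0,1,2\}$ and $k_0\equiv-J\bmod3$.

**Four or more particles.** Suppose the frequencies $\nu_1,\dots,\nu_d$ in (2.7) are not all rational multiples of one number. Then, for all but countably many $E>\varepsilon_0$,
$$\#\{j:E_j\le E\}=\frac1N\Big(\frac{\mathcal J}{2\pi}\Big)^{d}V(E)+\delta_{N,4}\frac{(-1)^J\mathcal J}{16\pi}V^{(2)}(E)+o(J^{N-3}).\tag{1.4}$$
For each $N\ge4$, the condition on the frequencies holds at $\tau=2$ and for all but countably many $\tau$.

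**Lowest levels.** For every $N\geq3$, the lowest levels are labelled by integers $k_1,\dots,k_d\geq0$ with $J+\sum_aak_a\equiv0\bmod N$. With $I_a=k_a+\frac12$,
$$E=\varepsilon_0\Big(1+\frac{\nu\cdot I}{\mathcal J}+\frac{e_2(k)}{\mathcal J^2}+O(\mathcal J^{-3})\Big),\tag{1.5}$$
provided no other allowed $k$ has the same $\nu\cdot k$. We give $e_2$ as a finite sum for all $N$, and in closed form for $N=3,4$.

The main idea is to keep the descendants. The Hamiltonian then has a Weyl symbol that is even in $\hbar$, and its classical limit is convex in flat Darboux coordinates. The descendants are removed exactly at the end. Large-spin WKB expansions were developed earlier for integrable spin chains [6], but we do not use integrability. We use the standard semiclassical calculus [7] throughout: composition, functional calculus and Egorov's theorem.

Section 2 constructs the symbol and section 3 derives (1.2). Sections 4 and 5 treat $N=3$ and general $N$, and section 6 lists what remains open. The appendices contain two estimates and the calculations for $N=3,4$.

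## 2 The pair Hamiltonian at large spin

### 2.1 Lattice representation

In an orthonormal one-particle basis, $L_0|n\rangle=(n+\frac\Delta2)|n\rangle$, $L_-|n\rangle=\sqrt{(n+1)(n+\Delta)}\,|n+1\rangle$ and $L_+=L_-^\dagger$. Let $\mathcal H_J$ be the span of the states $|n_1,\dots,n_N\rangle$ with $\sum n_j=J$. It includes descendants and is not symmetrized. We extend $\gamma_2$ to odd $\ell$ in any way compatible with our assumptions; this does not affect the bosonic states.

Introduce a small parameter $\hbar$ and set
$$p_j=\hbar\big(n_j+\tfrac\Delta2\big),\qquad \sigma=\sum_jp_j=\hbar\big(\mathcal J+\tfrac12\big),\qquad H=\hbar^{-\tau}\gamma/b .$$
We keep $\sigma$ near $1$. The state $|n\rangle$ is represented by $e^{in\cdot\theta}$. In Weyl quantization, the matrix element of a symbol $a(p,\theta)$ between $n$ and $n'$ is its Fourier coefficient of index $n'-n$, evaluated at the midpoint $(p+p')/2$.

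Let $L_{ij}$ be the pair Casimir and $x_{ij}=\hbar^2(L_{ij}+\frac14)$, which has eigenvalues $\hbar^2\lambda^2$. Since $(n+1)(n+\Delta)=(n+\frac{\Delta+1}2)^2-\mu$, the exact Weyl symbol of $x_{ij}$ is
$$2p_ip_j-2\sqrt{(p_i^2-\hbar^2\mu)(p_j^2-\hbar^2\mu)}\,\cos\theta_{ij}+\hbar^2\big(2\mu-\tfrac14\big).\tag{2.1}$$
This is a Holstein–Primakoff representation. Its leading term gives
$$X_{ij}=4p_ip_j\sin^2\frac{\theta_{ij}}2,\qquad h=\sum_{i<j}X_{ij}^{-s}.\tag{2.2}$$

### 2.2 The Weyl symbol

The function $h$ is singular where some $X_{ij}$ vanishes, and the lattice has a boundary. Appendix A proves that neither matters at bounded energy. For $f\in C_c^\infty$, the operator $f(H)$ is pseudodifferential up to $O(\hbar^\infty)$, and its symbol is supported in $h^{-1}(\operatorname{supp}f)$. That symbol follows from (1.1) and (2.1) by the usual functional calculus.

Reversing the sign of $\hbar$ reverses the order of the Moyal product. A function of an operator with an even symbol therefore has an even symbol. Thus $H$ has symbol $h+\hbar^2h_2+\hbar^4h_4+\cdots$, with $h_{2k}$ homogeneous of degree $-\tau-2k$ in $p$.

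To compute $h_2$ we use the following formula [8]. If an operator has symbol $a+\hbar^2a_2+\cdots$, then a function $g$ of it has symbol
$$g(a)+\hbar^2\Big(a_2g'(a)-\tfrac18\mathcal D[a]\,g''(a)-\tfrac1{24}\Gamma[a]\,g'''(a)\Big)+O(\hbar^4).\tag{2.3}$$
In terms of the Poisson tensor $\omega^{AB}$,
$$\mathcal D[a]=\tfrac12\omega^{AC}\omega^{BD}\partial_A\partial_Ba\,\partial_C\partial_Da,\qquad \Gamma[a]=\omega^{AC}\omega^{BD}\partial_A\partial_Ba\,\partial_Ca\,\partial_Da .$$
For a given pair write $X=X_{ij}$, $c=\cos\theta_{ij}$ and $y=p_i/p_j+p_j/p_i$. Then
$$a_2=\mu(2+yc)-\tfrac14,\qquad \mathcal D[X]=-2X\,[y(1+c)-2],\qquad \Gamma[X]=-2X^2[y(2+c)-2],$$
and so
$$h_2=\sum_{i<j}X^{-s-1}\Big\{\kappa+\frac s4-s\mu(2+yc)+\frac{s(s+1)}{12}\big[(s-1)(2-yc)-(2s+1)y\big]\Big\}.\tag{2.4}$$

### 2.3 Geometry of the classical phase space

The angles are defined up to a common shift. The set where $h$ is finite consists of $(N-1)!$ chambers, one for each cyclic ordering. We work in the chamber $\theta_1<\dots<\theta_N<\theta_1+2\pi$, which is convex.

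The functions $-\log p$ and $-\log\sin$ are strictly convex. Each term of $h$ is the exponential of a positive combination of them, so the Hessian of $h$ is positive definite. Also, $h$ diverges at the boundary of the chamber. Hence at $\sigma=1$ it has exactly one critical point $P$. By symmetry, $P$ is the regular polygon $p_j=1/N$, $\theta_j=2\pi j/N$.

Set
$$Z=\sum_jp_je^{i\theta_j},\qquad m^2=\sum_{i<j}X_{ij}=\sigma^2-|Z|^2 .$$
The locus $\sigma=1$, $Z=0$ in the chamber is $\mathcal M_+$, with symplectic form $\sum dp_j\wedge d\theta_j$ [1, §4.6]. The group $SO(2,1)$ acts on the null vectors $p_j(1,\cos\theta_j,\sin\theta_j)$ and preserves $h$. Its boosts span the directions normal to $\mathcal M_+$. Therefore $P$ is also the only critical point of $h$ on $\mathcal M_+$, and the energy surfaces $\Sigma_E\subset\mathcal M_+$ are spheres.

The function $m$ generates rotations in the rest frame of the total vector. This circle action has period $2\pi$. It fixes $\mathcal M_+$ and is free elsewhere. Boosting to the rest frame identifies its quotient at level $m$ with $\mathcal M_+$, with the symplectic form multiplied by $m$ and $h$ multiplied by $m^{-\tau}$. The volume of $\{h<E\}$ in the whole chamber is thus
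$$W_0(E,\sigma)=2\pi\int_0^\sigma m^{d}\,V(m^\tau E)\,dm.\tag{2.5}$$

### 2.4 Normal modes

Write $p_j=(1+\rho_j)/N$ and $\theta_j=2\pi j/N+\phi_j$. For the pair $(i,j)=(i,i+q)$, put $\alpha=\pi q/N$ and $\delta=\phi_j-\phi_i$. Its contribution to $h$ is
$$\Big(\frac N{2\sin\alpha}\Big)^\tau\Big[(1+\rho_i)(1+\rho_j)\frac{\sin^2(\alpha+\delta/2)}{\sin^2\alpha}\Big]^{-s}.\tag{2.6}$$
In particular $\varepsilon_0=\frac N2\sum_{q=1}^{N-1}(N/2\sin\alpha)^\tau$, as in [1,2]. The quadratic part of the second factor is
$$\frac{s^2}2(\rho_i+\rho_j+\delta\cot\alpha)^2+\frac s2(\rho_i^2+\rho_j^2)+\frac{s\,\delta^2}{4\sin^2\alpha}.$$
Let $\langle\cdot\rangle$ be the average over $q=1,\dots,N-1$ with weights proportional to $\sin^{-\tau}\alpha$. Expanding $\rho_j=\sum_a\hat\rho_ae^{2\pi iaj/N}$, and likewise $\phi_j$, we find
$$h^{(2)}=s\varepsilon_0\sum_{a=1}^{N-1}\Big[A_a|\hat\rho_a|^2+B_a|\hat\phi_a|^2+iC_a\big(\hat\rho_{-a}\hat\phi_a-\hat\rho_a\hat\phi_{-a}\big)\Big],$$
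$$A_a=\langle1+\tau\cos^2a\alpha\rangle,\qquad B_a=\Big\langle\frac{\sin^2a\alpha}{\sin^2\alpha}(1+\tau\cos^2\alpha)\Big\rangle,\qquad C_a=\tau\langle\cot\alpha\sin a\alpha\cos a\alpha\rangle .$$
Since $[\hat\phi_a,\hat\rho_{-a}]=i\hbar$, the variables $z_a^\dagger=(\sqrt{B_a}\,\hat\phi_a-i\sqrt{A_a}\,\hat\rho_a)/(4A_aB_a)^{1/4}$ obey $[z_a,z_b^\dagger]=\hbar\delta_{ab}$. They give
$$h^{(2)}=\varepsilon_0\sum_a\nu_a|z_a|^2,\qquad \nu_a=\tau\big(\sqrt{A_aB_a}+C_a\big).\tag{2.7}$$
The last mode is the center of mass: $\nu_{N-1}=\tau$, and $|z_{N-1}|^2=|Z|^2/2$ at quadratic order. The other $d$ modes are the normal modes on $\mathcal M_+$. For $N=3,4$ they reproduce the frequencies in [1].

For $\tau=2$ the sums are elementary. With $u=a(N-a)$, taking second differences in $a$ shows that $\sum_q\sin^2a\alpha/\sin^2\alpha=u$ and $\sum_q\sin^2a\alpha/\sin^4\alpha=u(u+2)/3$. The central first difference of the second sum gives $C_a$. Hence
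$$\nu_a=\frac{2u}{N^2-1}\Big(3\sqrt{N^2-1-2u}+2(N-2a)\Big)\qquad(\tau=2).\tag{2.8}$$
Here $\nu_1$ is rational, while $\nu_2$ contains $\sqrt{(N-2)^2+3}$, which is irrational for $N\ge4$. The ratio $\nu_2/\nu_1$ is analytic in $\tau$ and irrational at $\tau=2$, so it is rational for at most countably many $\tau$. This proves the statement after (1.4).

### 2.5 Accounting for permutations

The symbol of $f(H)$ is supported away from the walls. Up to $O(\hbar^\infty)$, the operator is therefore a direct sum over chambers of Weyl operators on $L^2(\mathbb R^{N-1})$.

Write a wavefunction as $e^{iJ\sum\theta_j/N}\chi(\phi)$. If it is symmetric, it is determined by its values in one chamber. There it must be invariant under $(\theta_1,\dots,\theta_N)\to(\theta_2,\dots,\theta_N,\theta_1+2\pi)$. The bosonic states are thus the solutions of
$$e^{2\pi iJ/N}R\chi=\chi,\tag{2.9}$$
where $R$ shifts the $\phi_j$ cyclically. The operator $z_a^\dagger$ has charge $a$ under $R$.

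## 3 The density of states

### 3.1 Expansion to all orders

The operator $L_-$ maps $\mathcal H_{J-1}$ bijectively onto the descendants in $\mathcal H_J$, and it commutes with $\gamma$ and with permutations. Taking $\hbar=1/\mathcal J$ in both spaces, we have the exact identity
$$\sum_jf(E_j)=\operatorname{tr}^{\rm bos}_{\mathcal H_J}f(H)-\operatorname{tr}^{\rm bos}_{\mathcal H_{J-1}}f(H).\tag{3.1}$$
The two terms have $\sigma=1\pm\hbar/2$. By (2.9), the first is $\frac1N\sum_le^{2\pi ilJ/N}\operatorname{tr}R^lf(H)$, with the traces taken in one chamber.

**The term $l=0$.** Integrating the symbol of $f(H)$ gives
$$(2\pi\hbar)^{-d-1}\int f\,d\big(W_0+\hbar^2W_2+\hbar^4W_4+\cdots\big),$$
uniformly in $\sigma$ and with coefficients smooth in $\sigma$. Integration by parts gives $\int\Gamma[h]f'''(h)=-2\int\mathcal D[h]f''(h)$. From (2.3) we then obtain
$$W_2(E)=-\partial_E\int_{h<E}h_2-\frac1{24}\partial_E^2\int_{h<E}\mathcal D[h],$$
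where the integrals are over the chamber with its Liouville measure.

The difference in (3.1) acts as $2\sinh(\frac\hbar2\partial_\sigma)$, which is odd in $\hbar$. Only the powers $\mathcal J^{d-2k}$ survive, and by (2.5) the first coefficient is $V$. Homogeneity gives $W_{2k}(E,\sigma)=\sigma^{d+1-2k}W_{2k}(\sigma^\tau E,1)$. With $\vartheta=\tau E\partial_E$, the next coefficient $(\partial_\sigma W_2+\frac1{24}\partial_\sigma^3W_0)/2\pi$ is
$$V_2=(\vartheta+d-1)\Big[\frac{W_2}{2\pi}+\frac{(\vartheta+d)V}{24}\Big]_{\sigma=1}.\tag{3.2}$$

**The terms $l\ne0$.** Let $R^l$ have order $r$. For a Weyl operator with symbol $a$, and with $p$ measured from $\sigma/N$,
$$\operatorname{tr}R^l\mathrm{Op}(a)=(2\pi\hbar)^{-d-1}\int e^{ip\cdot(R^l\phi-\phi)/\hbar}\,a\Big(p,\frac{\phi+R^l\phi}2\Big)\,dp\,d\phi .$$
The phase is stationary on the fixed locus of $R^l$. This locus has $N/r-1$ degrees of freedom and lies in $\{Z=0\}$. The normal Hessian has signature zero. Since $R^l$ consists of $N/r$ cycles of length $r$, we have $|\det(1-R^l)_\perp|=r^{N/r}$.

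Stationary phase gives a full expansion with leading term $r^{-N/r}(2\pi\hbar)^{1-N/r}\int f\,dV^{(r)}$. In (3.1) it is multiplied by $\zeta^J-\zeta^{J-1}$, where $\zeta=e^{2\pi il/N}$. This proves (1.2).

### 3.2 Operators on the primary states

To resolve individual levels we need a calculus on the primaries themselves. Keep $\hbar=1/\mathcal J$. Let $\hat k$ be the descendant level on $\mathcal H_J$. It is an integer-valued function of the total Casimir, and $\hbar\hat k$ has principal symbol $1-m$. Let $\Pi$ project onto $\hat k=0$, and let $\mathcal P\le\Pi$ project onto the bosonic primaries. Both have rank $O(\hbar^{-d})$.

Let $\mathcal A$ be the algebra of operators that commute with $\hat k$ and are pseudodifferential up to $O(\hbar^\infty)$, with symbols compactly supported in $\{h<\infty\}$. Let $\mathcal A^S$ be its permutation-invariant part. Write $\mathcal M$ for the union of the copies of $\mathcal M_+$ in all chambers. We need three facts.

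**(a)** *Every function in $C_c^\infty(\mathcal M)$ is the restriction of the principal symbol of an element of $\mathcal A$.* Quantize any extension and average over conjugation by $e^{it\hat k}$, $0\le t\le2\pi$. By Egorov's theorem this averages the symbol over the circle action, which fixes $\mathcal M$. Averaging over permutations gives the same statement for $\mathcal A^S$ and invariant functions.

**(b)** *If the principal symbol of $B\in\mathcal A$ vanishes on $\mathcal M$, then $B\Pi=\hbar B'\Pi$ with $B'\in\mathcal A$, and likewise for $\mathcal A^S$.* Near $\mathcal M$, a circle-invariant smooth function is a smooth function of the base point and of $1-m$. The symbol is therefore divisible by $1-m$, and $\hat k\Pi=0$.

**(c)** *Every subsequential limit of $B\mapsto\hbar^d\operatorname{tr}\mathcal PB$ is a positive measure on $\mathcal M$, bounded by a fixed multiple of the Liouville measure.* First replace $\mathcal P$ by $\Pi$. By (a) and (b), the limit is a positive functional on $C_c^\infty(\mathcal M)$ of bounded mass. It vanishes on Poisson brackets because $\operatorname{tr}\Pi[B,B']=0$. It is thus invariant under Hamiltonian flows, and so is a multiple of the Liouville measure in each chamber. The claim follows from $\mathcal P\le\Pi$.

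## 4 Three-body problem at large spin

We now prove (1.3). The idea of fixing Bohr–Sommerfeld coefficients from a trace formula is taken from [9].

Let $\mathcal I\subset(\varepsilon_0,\infty)$ be a compact interval. The quotient $(\mathcal M_+\setminus P)/\mathbb Z_3$ is an annulus. Its angle variable $\psi$ rotates with frequency $\Omega(h)=6\pi/V'(h)$. We first construct $U\in\mathcal A^S$ with principal symbol $e^{i\psi}$, and a function $\Phi(E)\sim E+\hbar\Omega(E)+\hbar^2\Phi_2(E)+\cdots$, such that
$$HU=U\Phi(H)+O(\hbar^\infty)\tag{4.1}$$
on bosonic primaries with energy near $\mathcal I$.

By (a) and (b), this holds up to $O(\hbar^2)$. Suppose the error is $\hbar^{k+1}$ times an operator with symbol $e^{i\psi}r$. Add to $U$ an operator with symbol $\hbar^ke^{i\psi}v$, and add $\hbar^{k+1}\Phi_{k+1}$ to $\Phi$. This changes $r$ by $-i\Omega\,\partial_\psi v-\Phi_{k+1}$. We cancel $r$ by taking $\Phi_{k+1}$ to be its average over $\psi$ and solving for $v$. By (b), the new error is of the next order. Induction and Borel summation give (4.1).

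The operator $U$ maps an eigenvector of energy $E_j$ to an approximate eigenvector of energy $\Phi(E_j)$. Since $H$ is self-adjoint and the $E_j$ become dense, the coefficients of $\Phi$ are real. A parametrix of $U$ gives the inverse map.

Call $E$ admissible if both $E$ and $\Phi(E)$ are at least $\hbar^k$ away from the spectrum. For admissible $E<E'$, the two maps show that $[E,E']$ and $[\Phi(E),\Phi(E')]$ contain equally many levels. The number $l$ of levels in $[E,\Phi(E)]$ is therefore independent of the admissible point $E$. There are only $O(1/\hbar)$ levels, so admissible points are $O(\hbar^{k-1})$-dense. As $k$ is arbitrary, $E_{j+l}=\Phi(E_j)+O(\hbar^\infty)$. The leading density in (1.2) is $1/(\hbar\Omega)$, which forces $l=1$.

The equation $F(\Phi(E))=F(E)+1$ can be solved order by order, with $F\sim\hbar^{-1}F_0+F_1+\cdots$. For a suitable additive constant, $F(E_j)=j+\frac12+O(\hbar^\infty)$. If $f$ equals $1$ on the spectrum below $\mathcal I$ and vanishes above $\mathcal I$, Poisson summation gives
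$$\sum_jf(E_j)=-\int f'F\,dE+O(\hbar^\infty).$$
Comparison with (1.2) shows that $F=\bar{\mathcal N}$ to all orders.

The $\mathbb Z_3$ term in $\bar{\mathcal N}$ comes from $P$ alone, so for $E>\varepsilon_0$ it is exactly $g_3(J)/9$. This equals $\frac13,-\frac13,0$ for $J\equiv0,1,2\bmod3$. The equation $\bar{\mathcal N}(E_j)=j+\frac12$ is now (1.3).

The first term of (1.3) already contains both terms of the rule in [1]. Re-expanding at fixed $E=J^\tau\gamma/b$ gives
$$c_0=JV,\qquad c_1=\tfrac12(3\Delta-1)\,(V+\tau EV').$$
For $\tau=\Delta=2$, where $V=\pi(1-3/\sqrt E)$, this gives $c_1=5\pi/2$, in agreement with [1, §3.7]. Including $V_2$ reduces the error in the rule from $O(J^{-1})$ to $O(J^{-3})$.

## 5 N-body problem at large spin

### 5.1 Periodic orbits

A second term in the exact counting function requires periodic orbits to be rare [10]. We show that, if $\nu_1,\dots,\nu_d$ are not commensurate, the periodic points have measure zero in $\Sigma_E$ for all but countably many $E$.

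Let $\varphi_t$ be the flow on $\mathcal M_+$. The set $\{(z,t):z\ne P,\ t>0,\ \varphi_tz=z\}$ is real analytic, so it is a countable union of connected analytic manifolds $Y$. Their projections to $\mathcal M_+$ have discrete fibers, so $\dim Y\le2d$. Let $\beta$ be a primitive of the symplectic form $\omega$. On each $Y$, the action $S=\oint\beta$ satisfies $dS=t\,dh$.

Suppose that some $Y$ has dimension $2d$. Then $dt\wedge dh=0$ implies $t=T(h)$ on an open set. By analyticity, $\varphi_{T(E)}$ is the identity on all of $\Sigma_E$ for an interval of energies, and $S'(E)=T(E)$. Stokes' theorem, followed by averaging along the flow, gives
$$V(E)=\frac1{d!}\int_{\Sigma_E}\beta\wedge\omega^{d-1}=\frac{S(E)}{d\,T(E)}\,V'(E).$$
Hence $T$ is a constant multiple of $(V^{1/d})'$.

This function is analytic on $(\varepsilon_0,\infty)$ and has a finite nonzero limit at $\varepsilon_0$. The identity $\varphi_{T(h(z))}z=z$ therefore extends to all $z\neq P$. Letting $z\to P$, we find that the linearized flow is periodic. This contradicts the assumption on the frequencies.

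Thus $\dim Y\le2d-1$ for every $Y$. We discard the countably many energies at which $h$ is constant on some $Y$. For any other $E$, each $Y\cap\{h=E\}$ has dimension at most $2d-2$, and so projects to a null set in $\Sigma_E$.

### 5.2 Subleading density of states

Appendix B proves that, at such an energy, the exact counting function agrees with (1.2) up to $o(J^{N-3})$. The agreement persists if $E$ is replaced by a sequence converging to it. The only term with $r>1$ that reaches order $J^{N-3}$ for $N\geq4$ is the one with $N=4$, $r=2$. Since $g_2=2(-1)^J$, we obtain (1.4).

In the variables of [1], the number of states with $J^\tau\gamma/b\le E$ is therefore
$$\frac1N\Big(\frac J{2\pi}\Big)^{N-2}\Big[V+\frac{N\Delta-1}{2J}\big((N-2)V+\tau EV'\big)\Big]+\delta_{N,4}\frac{(-1)^JJ}{16\pi}V^{(2)}+o(J^{N-3}).\tag{5.1}$$
With no assumption on periodic orbits, appendix B proves the leading law with remainder $O(J^{N-3})$ at every $E>\varepsilon_0$.

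### 5.3 The lowest-lying states

We use the following result [7, ch. 14; 11, §4.3]. Suppose the principal symbol of a self-adjoint Weyl operator has a unique nondegenerate minimum and stays away from that value at infinity. Then the levels within $O(\hbar)$ of the minimum correspond, with multiplicity, to those of the harmonic approximation. They and their spectral subspaces are given to all orders in $\hbar^{1/2}$ by Rayleigh–Schrödinger theory.

This applies in one chamber, after composing $H$ with a nondecreasing function that is the identity near $\varepsilon_0$ and constant at large energy. Here we take $\hbar=1/(\mathcal J+\frac12)$, so that $\sigma=1$.

The operator $\frac\hbar2L_-L_+$ commutes with $H$. It vanishes on primaries and is at least $1+O(\hbar)$ on descendants. Its symbol is $|Z|^2/2\hbar-\frac12+O(\hbar)$, so on each harmonic cluster it acts as $k_{N-1}+O(\hbar^{1/2})$. The primaries are therefore the states with $k_{N-1}=0$, and their span has an expansion in $\hbar^{1/2}$. Condition (2.9) becomes $J+\sum_aak_a\equiv0\bmod N$, as in [1].

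If $\nu\cdot k$ is simple among these states, the eigenvector itself has an expansion. Half-integer powers drop out of the eigenvalue, by the symmetry $(\hbar^{1/2},z)\to(-\hbar^{1/2},-z)$ of the perturbation equations.

Let $h^{(3)}$ and $h^{(4)}$ be the cubic and quartic terms of the sum of (2.6). Write them in terms of the $z_a$ and Weyl-order them with $\hbar=1$. Second-order perturbation theory, re-expanded in $1/\mathcal J$, gives (1.5) with
$$e_2=\frac1{\varepsilon_0}\Big[h_2(P)+\langle k|h^{(4)}|k\rangle+{\sum_{k'}}'\frac{|\langle k'|h^{(3)}|k\rangle|^2}{\varepsilon_0\,\nu\cdot(k-k')}\Big]-\frac{\tau+1}2\sum_{a=1}^d\nu_aI_a-\frac{\tau(\tau+1)}8 .\tag{5.2}$$
The sum is finite. It runs over states of all $N-1$ oscillators with nonzero denominator. States with zero denominator have zero numerator, since the perturbation equation at order $\hbar^{3/2}$ is solvable. From (2.4),
$$\frac{h_2(P)}{\varepsilon_0}=N^2\Big\langle\frac{\kappa+\frac s4-\frac16s(s+1)(2s+1)}{4\sin^2\alpha}-s\mu\cot^2\alpha+\frac{s(s^2-1)}{12}\Big\rangle .\tag{5.3}$$

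Appendix C evaluates $e_2$ for $N=3,4$. Write $t_2=\tau(\tau+1)$, $t_3=t_2(\tau+2)$ and $t_4=t_3(\tau+3)$. For $N=3$,
$$e_2=\frac{t_3(\tau+10)}{24}I_1^2+\frac{t_2(2\tau^2+27\tau+37)}{288}+3\kappa-\frac{3\tau}2\Big(\mu-\frac1{16}\Big).\tag{5.4}$$

We can check this against $\phi^3$ theory in $6-\epsilon$ dimensions, where $\tau=\Delta=2$ and $\kappa=\frac14$. Formula (5.4) gives $e_2=12I_1^2+\frac94$. The exact odd-spin levels, quoted in [1, §3.7] from [12], can be written as
$$E/\varepsilon_0=\Big[(1-2I_1/\mathcal J)^2-\frac9{4\mathcal J^2}\Big]^{-1}.$$
Their expansion gives the same value.

For $N=4$, set
$$w=\frac2{2+2^{-\tau/2}},\qquad v=1-w,\qquad \varrho^2=\frac{1+v\tau}{w(\tau+2)} .$$
Then $\nu_1=\tau(1+w\tau)$, $\nu_2=w\tau(\tau+2)\varrho<2\nu_1$, and
$$\begin{aligned}e_2={}&\frac{I_2^2+\frac14}{16}\Big[w\tau(\tau+2)\Big((\tau^2+10\tau+8)\varrho^2+2\tau+\frac3{\varrho^{2}}\Big)+\frac{vt_4}{\varrho^{2}}\Big]+\frac{w(t_4-2t_2)}4\Big(I_1^2+\frac14\Big)\\&+\frac{vt_2}2I_1^2+\frac{t_3}2\Big(\frac1\varrho+w(\tau+4)\varrho\Big)I_1I_2+\frac{w^2t_3^2\varrho}4\,\frac{\nu_2(I_1^2+\frac34)-8\nu_1I_1I_2}{4\nu_1^2-\nu_2^2}\\&-\frac{wt_2(\tau+5)}{24}+4(1+w)\kappa-8w\tau\Big(\mu-\frac1{16}\Big).\end{aligned}\tag{5.5}$$

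As a further check, continue formally to $\tau=-2$ and set $\kappa=0$. Then $\gamma/b$ is the total Casimir plus a constant, and its exact value requires $e_2=3\mu-\frac14$ for $N=3$ and $e_2=8\mu-\frac34$ for $N=4$. Formulas (5.4) and (5.5) give these values.

## 6 Discussion

The expansion in the inverse square of the conformal spin, familiar for double-twist operators, extends to the smooth part of the $N$-body spectrum. Apart from the $\mathbb Z_r$ terms, the whole $1/J$ correction to the Weyl law is the shift $J\to\mathcal J$. The first correction that depends on $\kappa$ is $V_2$.

Our results have three limitations. First, the estimates hold for fixed $N$ and bounded $E$. This covers a fraction of the states arbitrarily close to one, but not the hierarchical states. Second, we have not decided whether (1.4) holds at the exceptional energies, or when all frequencies are commensurate; (1.2) needs neither restriction. Third, (1.1) is our starting point. Three-body forces and further exchanged twists would add terms of their own, which can be larger than the corrections computed here.

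## A Localization at bounded energy

Fix $E_*$ above the support of $f$. Our assumptions imply $\gamma_2/b\ge c(1+|\lambda|)^{-\tau}$ for some $c>0$. Choose $\epsilon$ so small that both $x^{-s}$ and $\hbar^{-\tau}\gamma_2/b$ exceed $E_*$ for $x=\hbar^2\lambda^2\le2\epsilon$ and small $\hbar$. Let $\eta$ be a smooth cutoff equal to $1$ for $x\le\epsilon$ and to $0$ for $x\ge2\epsilon$. Let $G(\lambda)$ be a smooth Borel sum of the series for $\gamma_2/b$. Define
$$u(x)=\eta(x)E_*+(1-\eta(x))\,\hbar^{-\tau}G(\sqrt x/\hbar),\qquad H_u=\sum_{i<j}u(x_{ij}).$$
The function $u$ is nonnegative on the relevant range, uniformly smooth, and has an even expansion in $\hbar$.

Extend $x_{ij}$ by zero to the lattice $\{n\in\mathbb Z^N:\sum n_j=J\}$. Take $\delta\ll\epsilon$. Let $\tilde x_{ij}$ be the quantization of (2.1) times a symmetric cutoff in $p$, equal to $1$ where all $p_j\ge\delta$ and to $0$ where some $p_j\le\delta/2$. Then $\tilde H=\sum u(\tilde x_{ij})$ is an ordinary pseudodifferential operator. Its principal symbol is below $E_*$ exactly on $\{h<E_*\}$. There its full symbol is that of section 2.2.

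**Locality.** Call an operator local if it and all its iterated commutators with the $n_j$ are bounded uniformly in $\hbar$. Say that $A$ and $B$ agree on a set $S$ of sites if $(A-B)1_S=O(\hbar^\infty)$.

If $A$ is local and self-adjoint, the iterated commutators of $e^{itA}$ grow at most polynomially in $t$. Its matrix elements between sets whose $p$-distance is bounded below are then $O(\hbar^k)$ times a polynomial in $t$, for every $k$. Duhamel's formula and Fourier inversion give two consequences. Smooth functions of $A$ are local. If $A$ and $B$ are local, self-adjoint and agree on $S$, then $g(A)$ and $g(B)$ agree on $S$ with a margin of any fixed width in $p$ removed.

**Removing the boundary.** By locality, $f(H_u)$ and $f(\tilde H)$ agree where all $p_j\geq4\delta$.

On $\{p_i\le7\delta\}$, the operator $x_{ij}$ agrees with its compression to $\{p_i\le8\delta\}$, which has norm $O(\delta)<\epsilon$. So $u(x_{ij})$ agrees with $E_*$ on $\{p_i\le6\delta\}$. There $H_u$ agrees with an operator bounded below by $E_*$. Hence $f(H_u)$ agrees with zero on $\{p_i\le5\delta\}$. The same argument applies to $\tilde H$, and so $f(H_u)=f(\tilde H)+O(\hbar^\infty)$.

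**Removing the singularity.** On $\mathcal H_J$,
$$H-H_u=\sum_{i<j}\big(\hbar^{-\tau}\gamma_2(\ell_{ij})/b-E_*\big)\,\eta(x_{ij})+O(\hbar^\infty).$$
The sum is nonnegative and has norm $O(\hbar^{-\tau})$.

Choose $E'<E_*$ above the support of $f$, and let $Q$ project onto $H_u\le E'$. Take $f_1\in C_c^\infty(-\infty,E_*)$ equal to $1$ on $[0,E']$. The symbols of $\eta(\tilde x_{ij})$ and $f_1(\tilde H)$ have disjoint supports. The preceding steps then give $\eta(x_{ij})f_1(H_u)=O(\hbar^\infty)$, and so $(H-H_u)Q=O(\hbar^\infty)$.

Up to this error, $H$ is block diagonal. One block is $H_uQ$, and the other is bounded below by $E'$. Therefore
$$f(H)=f(\tilde H)+O(\hbar^\infty).$$
All steps are uniform in $\sigma$ and respect permutations. They also show that $H$, and the function $\hbar\hat k$ of $\sum x_{ij}$, act as pseudodifferential operators on states microlocalized in $\{h<E_*\}$. This is what Egorov's theorem requires, since both flows preserve that set.

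## B From the smoothed density to the counting function

We adapt the method of [10] to the primary states, with $\hbar=1/\mathcal J$.

**Decay of the trace.** Let $A,B\in\mathcal A^S$ and $\mathcal U=e^{itH/\hbar}$. By Egorov's theorem, $D_t=(\mathcal UA\mathcal U^{-1}-A)/t$ is a smooth family in $\mathcal A^S$. Suppose it is elliptic on the microsupport of $B$. Then $B=B'D_t+O(\hbar^\infty)$, and cyclicity of the trace gives
$$\operatorname{tr}\mathcal PB\,\mathcal U=t^{-1}\operatorname{tr}\mathcal P[A,B']\,\mathcal U+O(\hbar^\infty).$$
The commutator is $O(\hbar)$, and its microsupport lies in that of $B$. Iterating,
$$|\operatorname{tr}\mathcal PB\,\mathcal U|\le C_k\,\hbar^{-d}(1+|t|/\hbar)^{-k}\qquad\text{for all }k.\tag{B.1}$$

Multiplying $B$ by a function of $\hbar\hat k$ confines its microsupport to any neighborhood of $\mathcal M$ without changing $\mathcal PB$. So it is enough to find $A$ locally on $\mathcal M_+$ and use a partition of unity.

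Near any $z\neq P$ there is an invariant function with nonzero derivative along the flow; it is obtained by averaging over the stabilizer of $z$. This gives (B.1) for $|t|\le t_*$, where $t_*>0$ depends only on a compact energy interval in $(\varepsilon_0,\infty)$. Invariant functions also separate $\mathbb Z_N$-orbits. So (B.1) extends to $|t|\le T$ if no point of $\mathcal M_+$ in the microsupport returns to its own $\mathbb Z_N$-orbit at a time $t_*\le|t|\le T$.

**Splitting.** Fix $T$ and $\epsilon>0$, and suppose the periodic points of $\Sigma_E$ have measure zero. The points of $\Sigma_E$ that return in the above sense are periodic, so they form a compact null set.

Choose $B_1\in\mathcal A^S$ with $0\le B_1\le1$ that equals $1$ microlocally near this set, and whose symbol integrates to less than $\epsilon$ on all nearby energy surfaces. Put $B_0=1-B_1$. Take $0\le f\le1$ equal to $1$ near $E$ and with sufficiently small support. With $|j\rangle$ the eigenvectors, define the nondecreasing functions
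$$F_i(E')=\sum_{E_j\le E'}f(E_j)\,\langle j|B_i|j\rangle .$$
The Fourier transform of $dF_i$ is $G_i(u)=\operatorname{tr}\mathcal PB_if(H)e^{iuH}$. By (B.1), $|G_i(u)|\le C_k\hbar^{-d}(1+|u|)^{-k}$ for $|u|\le1/\delta_i$, where $\delta_0=\hbar/T$ and $\delta_1=\hbar/t_*$.

**Tauberian step.** Let $\chi\ge0$ be an even Schwartz function of integral $1$, with $\chi(0)>0$ and Fourier transform supported in $[-1,1]$. Write $\chi_\delta$ for its rescaling to width $\delta$. The increment of a nondecreasing $F$ over an interval of length $\delta$ is at most $C\delta\sup(\chi_\delta*dF)$. Summing over intervals gives
$$|F-\chi_\delta*F|\le C\delta\,\sup(\chi_\delta*dF).$$

By dominated convergence and fact (c), $\limsup\hbar^d\sup(\chi_{\delta_i}*dF_i)$ is at most $C$ for $i=0$ and at most $C\epsilon$ for $i=1$. The constant is independent of $T$ and $\epsilon$. Smoothing the two functions therefore costs at most
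$$C\hbar^{1-d}\big(1/T+\epsilon/t_*+o(1)\big).$$

Next, replace both kernels by a single kernel of width $\hbar^c$, with $0<c<1$, whose Fourier transform is compactly supported and equals $1$ near the origin. Since $\hat\chi(\delta_iu)=1+O(\delta_i^2u^2)$ and $G_i$ decays rapidly, this costs $O(\hbar^{2-d})$.

The smoothed sum $F_0+F_1$ can now be evaluated by (1.2). For $N\geq4$, keep the terms of order $\hbar^{-d}$ and $\hbar^{1-d}$. The remainder is $O(\hbar^{2-d})$ for each test function. By the uniform boundedness principle, it is at most a constant times $\hbar^{2-d}$ times some $C^K$ norm of the test function. For $c<1/K$ this is $o(\hbar^{1-d})$. The smoothing changes the coefficients in (1.2) by $O(\hbar^\infty)$, because they are smooth near $E$ and all higher moments of the kernel vanish.

The remaining levels below $E$, weighted by $1-f$, form a smooth sum to which (1.2) applies directly. Letting $T\to\infty$ and $\epsilon\to0$ proves (1.4), uniformly for energies tending to $E$. Taking instead $B_1=0$ and $T=t_*$ gives the remainder $O(J^{N-3})$ with no assumption on periodic orbits.

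## C Second-order energies for N = 3 and N = 4

By (5.2) and (5.3), $\kappa$ and $\Delta$ enter $e_2$ only through the additive term
$$N^2\Big\langle\frac\kappa{4\sin^2\alpha}-s\Big(\mu-\frac1{16}\Big)\cot^2\alpha\Big\rangle .\tag{C.1}$$
It therefore suffices to compute at $\kappa=0$ and $\Delta=\frac12$, where (C.1) vanishes.

At $\Delta=\frac12$ the one-particle space consists of the even states of an oscillator. The primaries are the harmonic polynomials of degree $2J$ in $N$ variables that are even in each variable. Moreover $\lambda_{ij}=|M_{ij}|/2$, where $M_{ij}$ are the $\mathfrak{so}(N)$ generators. This is an instance of Howe duality; see [13]. We expand around the minimum in this representation. The resulting series gives approximate eigenvectors of the same operator, so it coincides with (1.5). Below $\hbar=1/\mathcal J$ and $g(x)=x^{-\tau}$.

**$N=3$.** There is a single spin $S=2J$. Put $\eta=1/(S+\frac12)=\hbar/2$ and $I=I_1$. Quantizing along the axis $(1,1,1)$, we find that $H/\varepsilon_0$ is the average of $g(1+\xi)$ over $\beta=0,\pm2\pi/3$, where
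$$\xi=-\eta I+ae^{-i\beta}+a^\dagger e^{i\beta},\qquad a|k\rangle=\sqrt{\eta k(1-\eta k/2)}\,|k-1\rangle .$$
To order $\eta^2$, the diagonal elements of $\xi,\xi^2,\xi^3,\xi^4$ are
$$-\eta I,\qquad 2\eta I-\tfrac14\eta^2,\qquad-\eta^2(6I^2+1),\qquad\eta^2\big(6I^2+\tfrac32\big).$$
The leading off-diagonal term is $-\frac{t_3}6(a^3+a^{\dagger3})$. At second order it contributes
$$-\frac{t_3^2\,\eta^2}{36\,\tau(\tau+2)}\Big(3I^2+\frac54\Big).$$
Summing these terms and adding (C.1) gives (5.4).

**$N=4$.** There are two commuting spins of size $J$. Divided by $\mathcal J$, we call them $\mathbf A$ and $\mathbf B$. Choose axes so that both point along $z$ at the minimum. With an overline denoting the average over signs $\epsilon,\epsilon'=\pm1$,
$$H/\varepsilon_0=w\,\overline{g(a+\epsilon'Y)}+v\,\overline{g(B_z+\epsilon A_y)},\qquad a=A_z+\epsilon A_x,\qquad Y=B_x+\epsilon B_y .$$
We have exactly $B_z=1-\hbar I_1$ and $B_x^2+B_y^2=2\hbar I_1-\hbar^2(I_1^2+\frac14)$. The exact Weyl symbols of $\mathbf A$ are $A_y=p$ and $A_z+iA_x=\sqrt{1-p^2}\,e^{ix}$.

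Expand in $Y$ and $A_y$, and rescale $x,p$ by $\hbar^{1/2}$. The terms of order $\hbar$ are
$$\nu_1I_1+\frac\tau2\big[w(\tau+2)x^2+(1+v\tau)p^2\big].$$
The terms of order $\hbar^2$ that are diagonal in $I_1$ are as follows.

- From $w\,\overline{g(a)}$, using (2.3) with $\mathcal D[a]=1$ and $\Gamma[a]=-1$ at the origin:
$$w\tau(\tau+2)\Big[\frac{\tau^2+10\tau+8}{24}x^4+\frac\tau4x^2p^2+\frac{p^4}8\Big]-\frac{wt_2(\tau+5)}{24}.$$
- From the terms in $Y^2$ and $Y^4$:
$$\frac{wt_3}2I_1\big(p^2+(\tau+4)x^2\big)+\frac{w(t_4-2t_2)}4\Big(I_1^2+\frac14\Big).$$
- From the term proportional to $v$:
$$v\Big(\frac{t_2}2I_1^2+\frac{t_3}2I_1p^2+\frac{t_4}{24}p^4\Big).$$

The expectation values of $x^2$ and $p^2$ are $\varrho I_2$ and $I_2/\varrho$. Those of the Weyl-ordered $x^4$, $x^2p^2$ and $p^4$ are $I_2^2+\frac14$ times $\frac32\varrho^2$, $\frac12$ and $\frac32\varrho^{-2}$.

The only cubic term is $-\frac12wt_3\,x\{B_x,B_y\}$. It changes $k_2$ by $\pm1$ and $k_1$ by $\pm2$. At second order it contributes
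$$\frac{w^2t_3^2\varrho}8\Big[\frac{-4I_1I_2-I_1^2-\frac34}{2\nu_1+\nu_2}+\frac{-4I_1I_2+I_1^2+\frac34}{2\nu_1-\nu_2}\Big].$$
Summing these terms and adding (C.1) gives (5.5).
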